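\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\aut}{\mathop{\mathrm{Aut}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\vol}{\mathop{\mathrm{vol}}}

\begin{document}

\title{Volume distortion in algebraic tori}
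\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Koebe-type estimate for Runge embeddings of the ball into $(\CC^\ast)^n$: the Jacobian is bounded by a power of the logarithm of the size of the embedding. It follows, in every dimension, that an automorphism of $(\CC^\ast)^n$ preserves the invariant volume form up to sign unless both it and its inverse grow at least triply exponentially. We also show that every automorphism has, on each large product of annuli, a character that is bounded in terms of the logarithm of its size.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{density property} was singled out by Varolin \cite{Var} as the condition under which the theory of Anders\'en and Lempert carries over from $\CC^n$ to a Stein manifold.

\begin{definition}[\cite{Var}]
A complex manifold has the \emph{density property} if its complete holomorphic vector fields generate a dense Lie subalgebra of the Lie algebra of all holomorphic vector fields.
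\end{definition}

Among homogeneous spaces, the following theorem leaves out only the line and the tori.

\begin{theorem}[Kaliman--Kutzschebauch \cite{KK}]
A connected affine homogeneous space of a linear algebraic group has the density property if it is isomorphic neither to $\CC$ nor to a torus $(\CC^\ast)^n$.
\end{theorem}

The same exception is felt in the theory of tame sets, which began with Rosay and Rudin \cite{RR}. Andrist and Ugolini \cite{AU1, AU2} constructed tame sets in affine homogeneous spaces with reductive stabilizer, including the tori of dimension at least two. Their proof that any two tame sets are equivalent needs the density property, and the recent work of Dvorsky \cite{Dvo} concerns semisimple groups.

Let $X_n = (\CC^\ast)^n$ and $\omega = \frac{dz_1}{z_1} \wedge \dots \wedge \frac{dz_n}{z_n}$. It is expected that $X_n$ does not have the density property, for the following reason; see Forstneri\v{c} and Kutzschebauch \cite[Section 2.1]{FK}.

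\begin{conjecture}\label{conj}
Every $F \in \aut(X_n)$ satisfies $F^\ast \omega = \pm \omega$.
\end{conjecture}

The conjecture is tied to the question of Rosay and Rudin whether the torus contains a Fatou--Bieberbach domain, see \cite{RR}, \cite[Problem 4.3]{FK} and \cite{Viv}. Anders\'en \cite{And} proved its algebraic counterpart: complete algebraic vector fields on $X_n$ are divergence free.

For transcendental maps there is an elementary growth argument. Given a holomorphic map $F \colon X_n \to X_n$ and $R \geq 1$, put
\[
J_F = \frac{F^\ast \omega}{\omega}, \qquad
A_R = \{ z : R^{-1} \leq |z_j| \leq R \text{ for all } j \}, \qquad
m_F(R) = 3 + \max_j \max_{A_R} \bigl| \log |F_j| \bigr| .
\]
Cauchy's estimates give $|J_F| \leq C\, m_F(2R)^n$ on $A_R$. This proves the conjecture when $\log m_F(R) = o(R)$. The argument makes no use of injectivity, and it cannot go further: a locally biholomorphic map with $\log m_F(R) \sim R$ can distort $\omega$, see Example \ref{exetale}.

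Our main theorem replaces $m_F$ by its logarithm.

\begin{theorem}\label{mainthm}
There is a constant $C$, depending only on $n$, such that every $F \in \aut(X_n)$ satisfies
\begin{equation}\label{maineq}
\max_{A_R} |J_F| \leq C \bigl( \log m_F(2R) \bigr)^{n-1} \quad \text{for all } R \geq 1 .
\end{equation}
Moreover, $F^\ast \omega = \pm \omega$ whenever
\begin{equation}\label{growth}
\liminf_{R \to \infty} \frac{\log \log m_F(R)}{R} = 0 .
\end{equation}
\end{theorem}

Condition \eqref{growth} holds if each component of $F$ is a monomial times the exponential of a function of finite order. We do not prove Conjecture \ref{conj} itself. What Theorem \ref{mainthm} shows is that a counterexample, and also its inverse, would have to grow at least like $\exp\exp\exp(cR)$ for some $c > 0$.

The source of \eqref{maineq} is a local estimate. We write $\ee(x) = (e^{2\pi i x_1}, \dots, e^{2\pi i x_n})$ and denote the open unit ball of $\CC^n$ by $\BB$.

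\begin{theorem}\label{koebe}
Let $x \colon \BB \to \CC^n$ be holomorphic with $|x - x(0)| \leq m$, where $m \geq 2$. If $\ee \circ x \colon \BB \to X_n$ is injective and its image is Runge in $X_n$, then
\[
|\det Dx(0)| \leq C (\log m)^{n-1},
\]
where $C$ depends only on $n$.
\end{theorem}

For $n = 1$ this follows from Koebe's one-quarter theorem. For $n \geq 2$ injectivity alone is not enough, see Example \ref{exlinear}.

The method also restricts the shape of an arbitrary automorphism, with no assumption on its growth. For $k \in \ZZ^n$ let $F^k = F_1^{k_1} \cdots F_n^{k_n}$.

\begin{theorem}\label{character}
There is a constant $C$, depending only on $n$, with the following property. For every $F \in \aut(X_n)$ and every $R \geq 3$ there exists $k \in \ZZ^n \setminus \{0\}$ such that
\[
\max_{A_R} \log |F^k| - \min_{A_R} \log |F^k| \leq C \log R \, \bigl( \log m_F(R^C) \bigr)^2 .
\]
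\end{theorem}

Thus every automorphism resembles a shear such as $(z_1 e^{z_2}, z_2)$, in that one of its characters is far smaller than the map as a whole.

\bigskip

Section \ref{sechull} contains the key step. We show there that the image of a ball which is long in every rational direction, and not exponentially thin, has a whole compact torus in its holomorphic hull. The proof combines Khinchine's transference theorem with the three-circles theorem in two variables, used as in the classical proofs of Hartogs' theorem and of the cross theorem. In Section \ref{secbloch} we slice along the resulting short character and obtain Theorem \ref{koebe} by induction on the dimension. Theorems \ref{mainthm} and \ref{character} are proved in Section \ref{secaut}, and Section \ref{secmisc} contains examples.

\bigskip

We fix some notation and recall two standard facts.

\begin{remark}\label{conventions}
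The letters $C$ and $c$ stand for positive constants that depend only on $n$ and may change from line to line. The closed ball of radius $r$ about the origin is $B_r$, and $\TT^n = \ee(\RR^n)$ is the compact torus. The \emph{hull} of a compact set $K \subset X_n$ is
\[
\widehat K = \{ z \in X_n : |f(z)| \leq \max_K |f| \text{ for all } f \in \hol(X_n) \}.
\]
\begin{enumerate}
\item If $\Omega \subset X_n$ is Stein and Runge, then $\widehat K \subset \Omega$ for every compact $K \subset \Omega$; see \cite[Theorem 4.3.3]{Hor}.
\item The maximum of a plurisubharmonic function over $\{ |\alpha| \leq e^s,\ |\beta| \leq e^t \} \subset \CC^2$ is a convex function of $(s,t)$. Likewise, if $\psi$ is plurisubharmonic and $\ZZ^n$-periodic on $\CC^n$, then $y \mapsto \max_{\theta \in \RR^n} \psi(\theta + iy)$ is convex on $\RR^n$.
\end{enumerate}
\end{remark}

\section{Hulls of thin sets} \label{sechull}

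We quote the transference theorem of Khinchine \cite{Khi}; see Banaszczyk \cite{Ban} for good constants.

\begin{lemma}\label{transference}
There is a constant $\kappa = \kappa(n)$ with the following property. Let $\|\cdot\|$ be a norm on $\RR^n$, and put
\[
\lambda = \min_{k \in \ZZ^n \setminus \{0\}} \|k\|, \qquad
Q = \{ \theta \in \RR^n : |\ell \cdot \theta| \leq \|\ell\| \text{ for all } \ell \in \RR^n \}.
\]
Then $\RR^n = \ZZ^n + (\kappa/\lambda)\, Q$.
\end{lemma}

The thickness of an image is measured as follows.

\begin{definition}
Let $0 < \delta \leq 1/2$. A holomorphic map $x \colon \BB \to \CC^n$ is \emph{$\delta$-thick} if $x(w) + u \in x(B_{3/4})$ for all $w \in B_{1/2}$ and all $u \in B_\delta$.
\end{definition}

\begin{lemma}\label{thick}
Let $m \geq 2$ and $0 < \eta \leq 1$. If $|x| \leq m$ on $\BB$ and $|\det Dx| \geq \eta$ on $B_{3/4}$, then $\|(Dx)^{-1}\| \leq C m^{n-1}/\eta$ on $B_{3/4}$, and $x$ is $\delta$-thick for $\delta = c\, \eta\, m^{1-n}$.
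\end{lemma}

\begin{proof}
Cauchy's estimates give $\|Dx\| \leq Cm$ on $B_{3/4}$, and $\|(Dx)^{-1}\| \leq \|Dx\|^{n-1}/|\det Dx|$. Now let $|u| \leq \delta$ and solve $\dot w = Dx(w)^{-1} u$ with initial value in $B_{1/2}$. If $c$ is small, the speed is less than $1/4$ as long as $w \in B_{3/4}$. The solution therefore exists up to time $1$ and stays in $B_{3/4}$. It satisfies $x(w(1)) = x(w(0)) + u$.
\end{proof}

For the rest of this section, $x \colon \BB \to \CC^n$ is a $\delta$-thick holomorphic map with $x(0) = 0$ and $|x| \leq m$, where $m \geq 2$. For $\ell \in \RR^n$ we put
\begin{equation}\label{norm}
\|\ell\| = \max_{B_{1/8}} |\ell \cdot \im x| .
\end{equation}
This is a norm: if $\|\ell\| = 0$ then $\ell \cdot x \equiv 0$, and $x(\BB)$ has interior points, so $\ell = 0$. Let $\lambda$ and $Q$ be associated with this norm as in Lemma \ref{transference}. Since $\|\ell\| \leq m|\ell|$, we have $|\theta| \leq m$ for all $\theta \in Q$. Finally, we put
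\[
P = \text{the convex hull of } \im x(B_{1/4}), \qquad
\Lambda = \log (m/\delta) > 1, \qquad \rho = 2^{-1/\Lambda}.
\]

The next lemma says that a slightly smaller ball is mapped well inside $P$.

\begin{lemma}\label{cushion}
We have $\frac12 Q \subset P$ and $\im x(B_{\rho/4}) + \frac{1}{8\Lambda} Q \subset P$.
\end{lemma}

\begin{proof}
We compare support functions. The support function of $Q$ is $\|\cdot\|$. Fix $\ell \in \RR^n$, let $u = \ell \cdot \im x$, and let $H = \max_{B_{1/4}} u = \max_{y \in P} \ell \cdot y$. The function $H - u$ is pluriharmonic and non-negative on $B_{1/4}$, and it equals $H$ at the origin. Harnack's inequality on the complex lines through the origin gives
\[
\frac{1-t}{1+t}\, H \leq H - u(w) \leq \frac{1+t}{1-t}\, H \qquad \text{for } |w| \leq t/4, \ 0 < t < 1 .
\]
For $t = 1/2$ this yields $\|\ell\| \leq 2H$, which is the first inclusion. Next, $1 - \rho \geq 1/(2\Lambda)$ because $\Lambda > 1$. For $t = \rho$ and $w \in B_{\rho/4}$ we obtain
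\[
u(w) \leq H - \frac{H}{4\Lambda} \leq H - \frac{\|\ell\|}{8 \Lambda},
\]
which is the second inclusion.
\end{proof}

\begin{proposition}\label{flat}
If $\lambda \geq 24 \kappa \Lambda$, then the hull of $K = \ee(x(B_{3/4}))$ contains $\ee(\RR^n + iP)$.
\end{proposition}

\begin{proof}
Let $f \in \hol(X_n)$ satisfy $|f| \leq 1$ on $K$. We have to show that $|f| \leq 1$ on $\ee(\RR^n + iP)$. The function $\psi = \log^+ |f \circ \ee|$ is continuous, plurisubharmonic and $\ZZ^n$-periodic, and it vanishes on $x(B_{3/4})$. Let
\[
a = \max_{\RR^n + iP} \psi \geq 0 .
\]
Our goal is $a = 0$.

By Remark \ref{conventions}(2), the maximum is attained over a point of $\im x(B_{1/4})$. Hence $a = \psi(x(w_0) + \theta)$ for some $w_0 \in B_{1/4}$ and $\theta \in \RR^n$. We may change $\theta$ by an element of $\ZZ^n$. By Lemma \ref{transference} and the hypothesis, we can thus arrange that
\[
\theta \in \tfrac{1}{24\Lambda}\, Q, \qquad \text{and in particular} \quad |\theta| \leq m .
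\]
For $s \leq \log 2$ and $t \in \RR$ define
\[
v(s,t) = \max \bigl\{ \psi\bigl( x(\alpha w_0) + \beta \theta \bigr) : \alpha, \beta \in \CC, \ |\alpha| \leq e^s, \ |\beta| \leq e^t \bigr\} .
\]
This function is convex by Remark \ref{conventions}(2). We estimate it at three points.
\begin{enumerate}
\item Taking $\alpha = \beta = 1$ gives $v(0,0) \geq a$.
\item If $|\alpha| \leq 2$ and $|\beta| \leq e^{-\Lambda}$, then $\alpha w_0 \in B_{1/2}$ and $|\beta\theta| \leq \delta$. By thickness, the point $x(\alpha w_0) + \beta\theta$ lies in $x(B_{3/4})$. Hence $v(\log 2, -\Lambda) = 0$.
\item If $|\alpha| \leq \rho$ and $|\beta| \leq e$, then $\alpha w_0 \in B_{\rho/4}$ and $\im(\beta\theta) = (\im \beta)\, \theta \in \frac{1}{8\Lambda} Q$. By Lemma \ref{cushion}, the imaginary part of $x(\alpha w_0) + \beta\theta$ lies in $P$. Hence $v(\log \rho, 1) \leq a$.
\end{enumerate}
Since $\log \rho = -(\log 2)/\Lambda$, we have
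\[
(0,0) = \frac{1}{\Lambda+1}\, (\log 2, -\Lambda) + \frac{\Lambda}{\Lambda+1}\, (\log \rho, 1).
\]
Convexity now gives $a \leq \frac{\Lambda}{\Lambda+1}\, a$. Therefore $a = 0$.
\end{proof}

\section{A Bloch theorem for the torus} \label{secbloch}

For the induction it is convenient to keep only one consequence of the hypotheses of Theorem \ref{koebe}.

\begin{definition}
A \emph{circle} in $X_n$ is a set $\ee(p + \RR v)$ with $p \in \CC^n$ and $v \in \ZZ^n \setminus \{0\}$. A holomorphic map $x \colon \BB \to \CC^n$ is \emph{circle-free} if for no compact $E \subset \BB$ the hull of $\ee(x(E))$ contains a circle.
\end{definition}

A circle is a closed curve that is not contractible in $X_n$. It is therefore not contained in any simply connected domain of $X_n$. A circle-free map remains circle-free if we add a constant to it, apply a matrix in $\mathrm{GL}_n(\ZZ)$ to it, or precompose it with a holomorphic map $\BB \to \BB$.

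\begin{theorem}\label{bloch}
Let $x \colon \BB \to \CC^n$ be circle-free with $|x - x(0)| \leq m$, where $m \geq 2$. Then
\[
|\det Dx(0)| \leq C (\log m)^{n-1}.
\]
\end{theorem}

\begin{proof}
We argue by induction on $n$.

Let $n = 1$. By Bloch's theorem, $x$ has an inverse branch on a disc of radius $c|x'(0)|$. If this radius exceeded $1/2$, the disc would contain a closed horizontal segment of length $1$. The map $\ee$ sends such a segment onto a circle. Hence $|x'(0)| \leq C$.

Now let $n \geq 2$, and assume the theorem in dimension $n - 1$. Write $J = \det Dx$. We may assume that $J(0) \neq 0$.

\smallskip
\emph{Step 1. We make the Jacobian large on the whole ball.}
Let $w_1$ be a maximum point of $(1/2 - |w|)^n |J(w)|$ on $B_{1/2}$, and let $d = 1/2 - |w_1| > 0$. Then $d^n |J(w_1)| \geq 2^{-n}|J(0)|$, and $|J| \leq 2^n |J(w_1)|$ on $w_1 + B_{d/2}$. By the Schwarz lemma,
\[
|J| \geq |J(w_1)|/2 \quad \text{on } w_1 + B_{\sigma d}, \qquad \text{where } \sigma = 2^{-n-3}.
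\]
The map $w \mapsto x(w_1 + \sigma d w) - x(w_1)$ is circle-free and bounded by $2m$. Its Jacobian has modulus at least $c|J(0)|$ everywhere on $\BB$. After passing to this map and doubling $m$, it suffices to prove the following: if
\[
x(0) = 0, \qquad |x| \leq m, \qquad |J| \geq V \geq 1 \text{ on } \BB,
\]
then $V \leq C (\log m)^{n-1}$.

\smallskip
\emph{Step 2. We find a short character.}
By Lemma \ref{thick}, the map $x$ is $\delta$-thick with $\log(m/\delta) \leq C \log m$. The set $\ee(\RR^n + iP)$ contains circles, so the hypothesis of Proposition \ref{flat} must fail. This means that $\lambda \leq C \log m$.

Choose $k \in \ZZ^n$ with $\|k\| = \lambda$; such a vector is primitive. Put $g = k \cdot x$. The differential $dg$ vanishes nowhere, because $Dx$ is invertible. Since $|\im g| \leq \lambda$ on $B_{1/8}$, we get
\[
G := \max_{B_{1/16}} |dg| \leq C \log m .
\]
Lemma \ref{thick} also gives $|k| \leq \|Dx(0)^{-1}\| \, |dg(0)| \leq C m^n$.

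\smallskip
\emph{Step 3. We find a ball on which $g$ is almost linear.}
We use the point selection argument familiar from the rescaling lemmas of Zalcman and Gromov. Let $q = 2^{-1/(n-1)}$, and for $w \in B_{1/16}$ put
\[
r(w) = \frac{1-q}{16} \left( \frac{|dg(w)|}{G} \right)^{1/(n-1)} \leq \frac{1-q}{16}.
\]
Start at $p_0 = 0$. If the ball $p_j + B_{r(p_j)}$ contains a point at which $|dg| > 2|dg(p_j)|$, let $p_{j+1}$ be such a point. Then $r(p_j) \leq q\, r(p_{j+1})$. By induction,
\[
|p_j| + r(p_j) \leq \sum_{i \leq j} r(p_i) \leq \frac{r(p_j)}{1-q} \leq \frac{1}{16},
\]
so all these balls lie in $B_{1/16}$. The process stops because $|dg| \leq G$ there. Let $p$ be the last point, and put $r = r(p)$ and $\gamma = |dg(p)|$. Then
\begin{equation}\label{selection}
|dg| \leq 2\gamma \ \text{ on } p + B_r, \qquad \gamma \leq C\, r^{n-1} \log m .
\end{equation}

\smallskip
\emph{Step 4. We slice.}
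Choose unitary coordinates $\zeta = (\zeta', \zeta_n)$ centered at $p$ such that $dg(p) = \gamma\, d\zeta_n$. By \eqref{selection} and the Schwarz lemma, $|dg - dg(p)| \leq 3\gamma |\zeta|/r$ on $p + B_r$. For $|\zeta'| \leq r/20$ and $|\zeta_n| \leq r/20$ it follows that
\[
|g - g(p) - \gamma \zeta_n| \leq \frac{3\gamma}{2r}\, |\zeta|^2 \leq \frac{3\gamma r}{400} < \frac{\gamma r}{20} .
\]
By Rouch\'e's theorem, the set $\{g = g(p)\}$ is given in this region by a holomorphic graph $\zeta_n = \chi(\zeta')$. We have $\chi(0) = 0$ and $D\chi(0) = 0$. Let $\iota$ be the map from the unit ball of $\CC^{n-1}$ to $\BB$ that sends $\xi$ to the point with coordinates $\bigl( r\xi/20, \chi(r\xi/20) \bigr)$.

The primitive vector $k$ can be completed to a basis of $\ZZ^n$ whose elements have length at most $|k| + n$. Indeed, add $n-1$ standard basis vectors to $k$ so as to get independent vectors. Then $\ZZ^n$ has a basis that starts with $k$ and lies in the closed parallelepiped they span; see \cite[Chapter I]{Cas}. So there is $A \in \mathrm{GL}_n(\ZZ)$ with last row $k$ and $\|A\| \leq C m^n$. Write $Ax = (x', g)$, and put $\tilde x = x' \circ \iota$.

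The map $\tilde x$ is circle-free. To see this, let $E$ be compact and suppose that the hull of $\ee(\tilde x(E))$ in $X_{n-1}$ contains a circle $\Gamma$. Then the hull of $\ee(Ax(\iota(E)))$ in $X_n$ contains the circle $\Gamma \times \{ e^{2\pi i g(p)} \}$, which is impossible.

We have $|\tilde x - \tilde x(0)| \leq C m^{n+1}$. In the coordinates $\zeta$, the last row of $D(Ax)(p)$ is $(0, \dots, 0, \gamma)$. Together with \eqref{selection}, this gives
\[
|\det D\tilde x(0)| = \left( \frac{r}{20} \right)^{n-1} \frac{|J(p)|}{\gamma} \geq \frac{c\, V}{\log m} .
\]
By the induction hypothesis, the left-hand side is at most $C (\log m)^{n-2}$. Hence $V \leq C (\log m)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{koebe}]
The domain $\Omega = \ee(x(\BB))$ is Stein, Runge and simply connected. By Remark \ref{conventions}(1), it contains the hull of each of its compact subsets. Therefore $x$ is circle-free, and Theorem \ref{bloch} applies.
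\end{proof}

\begin{cor}\label{fb}
Let $n \geq 2$, and let $x \colon \CC^n \to \CC^n$ be entire. If $\ee \circ x$ is injective and its image is Runge in $X_n$, then there is $b > 0$ such that
\[
\max_{B_r} |x| \geq \exp\bigl( b\, r^{n/(n-1)} \bigr) \quad \text{for all large } r .
\]
\end{cor}

\begin{proof}
As in the preceding proof, the map $w \mapsto x(rw)$ is circle-free for every $r > 0$. Its Jacobian at the origin is $r^n \det Dx(0) \neq 0$. Now apply Theorem \ref{bloch}.
\end{proof}

\section{Automorphisms of the torus} \label{secaut}

An automorphism $F$ of $X_n$ acts on $H_n(X_n, \ZZ) = \ZZ \cdot [\TT^n]$ by $\pm 1$. Consequently,
\begin{equation}\label{period}
\int_{\TT^n} J_F \, \omega = \pm \int_{\TT^n} \omega .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $p \in A_R$. The set $H = \{ z : \re(z_j/p_j) > 0 \text{ for all } j \}$ is convex, so it contains the hull of each of its compact subsets. The automorphism $F$ maps hulls to hulls. Hence the simply connected domain $F(H)$ has the same property.

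For $w \in B_2$, the point $p \cdot \ee(w/20)$ lies in $H \cap A_{2R}$, because $\pi/5 < \log 2$. Write
\[
F\bigl( p \cdot \ee(w/20) \bigr) = \ee(x(w))
\]
with $x$ holomorphic. By the first paragraph, $x$ is circle-free on $\BB$. On $B_2$ we have $|\im x_j| \leq m_F(2R)$. The Borel--Carath\'eodory inequality gives $|x - x(0)| \leq C\, m_F(2R)$ on $\BB$. Since $\det Dx(0) = 20^{-n} J_F(p)$, Theorem \ref{bloch} proves \eqref{maineq}.

Now assume \eqref{growth}. The function $J_F$ has no zeros, so $J_F = z^k e^{h}$ with $k \in \ZZ^n$ and $h = \sum_\alpha c_\alpha z^\alpha \in \hol(X_n)$. By \eqref{maineq},
\begin{equation}\label{upper}
\max_{A_R} \re h \leq (n-1) \log\log m_F(2R) + O(\log R) \qquad \text{as } R \to \infty .
\end{equation}
Suppose that $c_\alpha \neq 0$ for some $\alpha \neq 0$. Consider the torus $T_R \subset A_R$ on which $|z_j| = R^{\operatorname{sign} \alpha_j}$ for all $j$, and put $|\alpha| = \sum_j |\alpha_j|$. The function $\max_{T_R} \re h - \re h$ is non-negative on $T_R$. Its mean is therefore at least the modulus of its Fourier coefficient of index $\alpha$. This reads
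\[
\max_{T_R} \re h - \re c_0 \geq \tfrac12 \bigl| c_\alpha R^{|\alpha|} + \overline{c_{-\alpha}}\, R^{-|\alpha|} \bigr| \geq \tfrac12 |c_\alpha| R - O(1).
\]
Together with \eqref{upper}, this contradicts \eqref{growth}. So $h$ is constant, and $J_F$ is a constant multiple of $z^k$. By \eqref{period}, we have $k = 0$ and $J_F = \pm 1$.
\end{proof}

\begin{cor}
Let $\mathcal{G} \subset \aut(X_n)$ be the closure, in the compact-open topology, of the group generated by all automorphisms that satisfy \eqref{growth}. Then every element of $\mathcal{G}$ preserves $\omega$ up to sign. In particular, no element of $\mathcal{G}$ has an attracting fixed point.
\end{cor}

\begin{proof}
The automorphisms with $J_F = \pm 1$ form a closed subgroup. At a fixed point $p$, we have $\det DF(p) = J_F(p)$.
\end{proof}

\begin{cor}
Let $F = (z_1 e^{f_1}, \dots, z_n e^{f_n})$ be an automorphism of $\CC^n$, where $f_1, \dots, f_n$ are entire functions of finite order. Then $\det DF = e^{f_1 + \dots + f_n}$.
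\end{cor}

\begin{proof}
The restriction of $F$ to $X_n$ is an automorphism that satisfies \eqref{growth}. Thus $J_F = e^{-(f_1 + \dots + f_n)} \det DF$ equals $\pm 1$. Evaluating at the origin shows that the sign is $+$.
\end{proof}

In the last proof of this section, Proposition \ref{flat} is applied to the image of a large product of annuli. Its hull does contain circles, and the bound comes from its volume.

\begin{proof}[Proof of Theorem \ref{character}]
By \eqref{period}, there is a point of $\TT^n$ at which $|J_F| \geq 1$. After precomposing $F$ with a rotation, which preserves each $A_R$, we may assume that this point is $\ee(0)$. Let $\widetilde F \colon \CC^n \to \CC^n$ be a lift of $F$, and put
\[
s = 8 \sqrt{n} \log R, \qquad S = e^{4\pi s}, \qquad x(w) = \widetilde F(sw) - \widetilde F(0).
\]
Then $A_R \subset \ee(B_{s/8})$, $\ee(B_{2s}) \subset A_S$ and $2S \leq R^C$. By the Borel--Carath\'eodory inequality, $|x| \leq m$ on $\BB$, where $m = C\, m_F(2S) \geq 2$.

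The Jacobian of $x$ has no zeros. Its modulus is at least $1$ at the origin and at most $C m^n$ on $B_{7/8}$. Harnack's inequality for its logarithm gives $|\det Dx| \geq c\, m^{-C}$ on $B_{3/4}$. By Lemma \ref{thick}, the map $x$ is $\delta$-thick with $\Lambda = \log(m/\delta) \leq C \log m$.

Let $\lambda$, $Q$ and $P$ be as in Section \ref{sechull}. For $k \in \ZZ^n$, the oscillation of $\log|F^k|$ on $A_R$ is at most $4\pi \|k\|$. It therefore suffices to show that $\lambda \leq C \log R\, (\log m)^2$. This is clear if $\lambda < 24\kappa\Lambda$.

Otherwise Proposition \ref{flat} applies. The set $A_S$ is its own hull, hence so is $F(A_S)$. It follows that a translate of $F(A_S)$ contains $\ee(\RR^n + iP)$. Let $\mu$ be the Haar measure of $X_n = \CC^n/\ZZ^n$ induced by Lebesgue measure. By \eqref{maineq},
\[
\vol P \leq \mu\bigl( F(A_S) \bigr) = \int_{A_S} |J_F|^2 \, d\mu \leq C (\log R)^n (\log m)^{2(n-1)} .
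\]
On the other hand, Lemma \ref{cushion} gives $\vol P \geq 2^{-n} \vol Q$, and Lemma \ref{transference} gives $\vol Q \geq (\lambda/\kappa)^n$. Hence $\lambda \leq C \log R\, (\log m)^2$.
\end{proof}

\section{Miscellanea} \label{secmisc}

The first two examples show that the results above are neither local nor consequences of injectivity alone.

\begin{example}\label{exetale}
The map
\[
F(z) = \left( z_1 \exp \int_0^{z_1} \frac{e^t - 1}{t}\, dt,\ z_2, \dots, z_n \right)
\]
is a locally biholomorphic self-map of $X_n$, homotopic to the identity. It has $J_F = e^{z_1}$ and $\log m_F(R) \sim R$. So it satisfies \eqref{growth}, but neither conclusion of Theorem \ref{mainthm} holds for it.
\end{example}

\begin{example}\label{exlinear}
For $N \geq 1$, define $x \colon \BB \to \CC^2$ by
\[
x(w) = \bigl( N w_1 + w_2/5,\ i (N w_1 - w_2/5) \bigr).
\]
Then $x_1 + i x_2 = 2w_2/5$. If $x(w) - x(w') = (a,b) \in \ZZ^2$, then $|a + ib| < 4/5$, so $a = b = 0$. Thus $\ee \circ x$ is injective. Since $|x| \leq 2N$ and $|\det Dx| = 2N/5$, the estimate of Theorem \ref{koebe} fails for large $N$. Theorem \ref{bloch} then shows that some compact subset of this linearly embedded ball has a circle in its hull.
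\end{example}

The last example shows that a positive power of $\log m_F$ is needed in Theorem \ref{character}.

\begin{example}
The composition of two shears
\[
F(z_1, z_2) = \bigl( z_1 e^{z_2},\ z_2 \exp(z_1 e^{z_2}) \bigr)
\]
has $\log m_F(R) \sim R$. For every $k \neq 0$, the oscillation of $\log|F^k|$ on $A_R$ is at least $2R$. If $k_2 = 0$, this is seen by varying $z_2$ on the circle $|z_2| = R$. If $k_2 \neq 0$, it is seen by fixing $z_2 = R$ and varying $z_1$ on the circle $|z_1| = R$.
\end{example}

\begin{remark}
We do not know whether the factor $(\log m)^{n-1}$ in Theorem \ref{bloch} can be replaced by a constant. It enters only through the thickness in Proposition \ref{flat}. If it could be removed, the proof of Theorem \ref{mainthm} would show that $J_F$ is bounded for every automorphism $F$, and Conjecture \ref{conj} would follow.
\end{remark}

\end{document}
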